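\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}

\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Topological entropy of Besicovitch functions]
{On the topological entropy of Lebesgue measure preserving Besicovitch functions}
\author{Claude}
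\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_\lambda$ be the space of continuous maps of $[0,1]$ that leave the Lebesgue measure $\lambda$ invariant. A Besicovitch function is a continuous function with no one-sided derivative, finite or infinite, at any point. Bobok, \v Cin\v c, Oprocha and Troubetzkoy asked whether such a function in $C_\lambda$ must have infinite topological entropy.

We show that it need not, and we find all possible values of its entropies. There is a Besicovitch function $g\in C_\lambda$ with $h_\lambda(g)=a$ and $\htop(g)=b$ if and only if $0<a\le b\le\infty$ and $b>\frac12\log 2$. It can be chosen ergodic, locally eventually onto and Morse. Moreover, a topologically mixing $f\in C_\lambda$ is a uniform limit of such functions exactly when $\htop(f)\le b$.
\end{abstract}

\maketitle

\section{Introduction}

Let $I:=[0,1]$, let $\lambda$ be the Lebesgue measure, and let $C_\lambda$ be the space of continuous $\lambda$-preserving maps of $I$ with the uniform metric. A generic element of this space is nowhere differentiable \cite{Bo91} and has infinite topological entropy \cite{BT}. Does the first property force the second?

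There is a good reason to expect so. By the Denjoy--Young--Saks theorem, a continuous function is differentiable at almost every point that is isolated in its level set. Hence almost all level sets of a nowhere differentiable map in $C_\lambda$ are infinite, and an interval map with \emph{all} level sets infinite has infinite topological entropy \cite{Bo05}. In the other direction, Bobok and Soukenka \cite{BS} found maps in $C_\lambda$ of finite topological entropy which are nowhere monotone and have a dense set of knot points. The problem is raised in the survey \cite{BCOT1}. As far as we know, no nowhere differentiable map in $C_\lambda$ with finite topological entropy has been found before.

Besicovitch functions are nowhere differentiable in a very strong sense, since even infinite one-sided derivatives are excluded. Bobok \cite{Bo91} showed that they occur in $C_\lambda$. Recently Bobok, \v Cin\v c, Oprocha and Troubetzkoy \cite{BCOT} proved that each of them has $h_\lambda>0$, and asked whether each of them has $\htop=\infty$ \cite[Question 6.4]{BCOT}.

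We answer this question in the negative and determine which entropies do occur. By Theorem \ref{t:range}, the set of pairs $(h_\lambda(g),\htop(g))$ of Besicovitch functions $g\in C_\lambda$ is exactly
\[
\bigl\{(a,b)\colon\ 0<a\le b\le\infty,\ \ b>\tfrac12\log 2\bigr\}.
\]
In particular, $\lambda$ can be a measure of maximal entropy for a Besicovitch function of finite entropy. The realization of these pairs follows from our main result, Theorem \ref{t:main}. It says that a topologically mixing $f\in C_\lambda$ can be uniformly approximated by Besicovitch functions with a prescribed pair $(a,b)$ if and only if $\htop(f)\le b$. Thus the lower semicontinuity of topological entropy is the only obstruction. As a consequence, Besicovitch functions of finite topological entropy are dense in $C_\lambda$, which also settles Question 6.3 of \cite{BCOT} on crookedness (Corollary \ref{c:dense}). A short additional argument settles Question 6.5 on the dimension of the graph (Proposition \ref{p:dim}). For comparison, the range of the two entropies for piecewise expanding unimodal maps was found by Alsed\`a, Misiurewicz and P\'erez \cite{AMP}.

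All our examples also have the property introduced by Morse \cite{Mo}: their difference quotients are unbounded on each side of each point. A construction of a Besicovitch--Morse function in $C_\lambda$ is presented in the preprint \cite{BT1}, whereas the later survey \cite{BCOT1} lists their existence as an open question. Our proof does not depend on \cite{BT1}.

The functions are limits of piecewise affine maps. At each step we attach thin spikes to the graph, by a variant of the window perturbations of \cite{Bo91,BT}. Nested spikes alternate their direction, an idea which goes back to Besicovitch and Pepper \cite{Pe}. As in the work of Mal\'y \cite{Ma}, one constraint excludes infinite derivatives, and the Morse property is then obtained from countably many open conditions. The main new step is Proposition \ref{p:morse}. It places tall spikes near every point, but in such a way that no orbit meets them often. Section \ref{s:raise} shows how to adjust the two entropies, Section \ref{s:main} contains the main theorems, and the last section collects some open problems.

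\section{Basic definitions and known results}

Intervals are nondegenerate, $|J|$ is the length of $J$, and \emph{nonoverlapping} means having disjoint interiors. We write $C(I)$ for the continuous maps of $I$ into itself, and $PA_\lambda$ for the maps in $C_\lambda$ with finitely many affine pieces. If $f\in C_\lambda$, then $|f(J)|\ge|J|$ for every interval $J$. A piecewise affine $f\in C(I)$ with nonzero slopes belongs to $C_\lambda$ if and only if
\begin{equation}\label{e:pres}
\sum_{x\in f^{-1}(y)}\frac1{|f'(x)|}=1\quad\text{for almost every }y.
\end{equation}
We call $1/|f'(x)|$ the \emph{weight} of the preimage $x$. A \emph{lap} of $f$ is a maximal interval of monotonicity. The map $f$ is \emph{leo} (locally eventually onto) if every interval is mapped onto $I$ by some iterate. It is \emph{turbulent} if some closed interval $K$ contains two nonoverlapping closed intervals which are both mapped onto $K$.

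\begin{definition}
A continuous $f\colon I\to\mathbb R$ is a \emph{Besicovitch--Morse function} if
\[
\liminf_{t\to x^+}\left|\frac{f(t)-f(x)}{t-x}\right|<\limsup_{t\to x^+}\left|\frac{f(t)-f(x)}{t-x}\right|=\infty
\]
for every $x<1$, and the same holds with $t\to x^-$ for every $x>0$.
\end{definition}

Clearly such a function is Besicovitch. For $k\ge1$, let $M_k$ be the set of $f\in C_\lambda$ with the following property. For each $x\in[0,1-\frac1k]$ there is $t\in(x,x+\frac1k)$ with $|f(t)-f(x)|>k|t-x|$, and for each $x\in[\frac1k,1]$ there is such a $t$ in $(x-\frac1k,x)$. By compactness, $M_k$ is open. If $f\in\bigcap_kM_k$, then all the upper limits in the definition are infinite.

We write $\rho(T)$ for the spectral radius of a matrix $T$.

\begin{theorem}[\cite{Mi,MS}, see {\cite[Ch.~4]{ALM}}]\label{t:ent}
Let $f\in C(I)$.
\begin{enumerate}[(i)]
\item The function $\htop$ is lower semicontinuous on $C(I)$.
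\item Let $A_1,\dots,A_s$ be nonoverlapping closed intervals. If $A_i$ contains $T_{ij}$ nonoverlapping closed intervals mapped by $f^n$ onto $A_j$, then $n\htop(f)\ge\log\rho(T)$.
\item If such intervals cover $I$ and $f$ maps each of them monotonically onto a union of some of them, then $\htop(f)=\log\rho(T)$, where $T$ is the $0$--$1$ transition matrix.
\item If $f$ is piecewise strictly monotone and $\ell_n$ is the number of laps of $f^n$, then
\[
\htop(f)=\lim\tfrac1n\log\ell_n=\max\{0,\lim\tfrac1n\log\Var f^n\}.
\]
\end{enumerate}
\end{theorem}

For $f\in PA_\lambda$ put $\Lambda_n(f):=\esssup_y\#f^{-n}(y)$. This sequence is submultiplicative, and $\Var f^n=\int\#f^{-n}(y)\,dy\le\Lambda_n(f)$. So (iv) gives
\begin{equation}\label{e:Lambda}
\htop(f)\le\tfrac1n\log\Lambda_n(f)\quad\text{for every }n\ge1.
\end{equation}

\begin{theorem}[\cite{BM,BC,Bl}, see also \cite{Ru}]\label{t:top}
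Let $f\in C(I)$.
\begin{enumerate}[(i)]
\item If $f$ is topologically mixing, then its periodic points are dense. Moreover, for every interval $J$ and every compact $K\subset(0,1)$ we have $f^n(J)\supset K$ for all large $n$.
\item If $f$ is topologically mixing, then for every $\eps>0$ there is $N$ with the following property. Any finitely many orbit segments, each followed by a prescribed gap of length at least $N$, are $\eps$-traced in succession by a point $x$ with $f^p(x)=x$, where $p$ is the total length of the segments and the gaps.
\item If $f$ is transitive, then $f^2$ is turbulent. If in addition $f$ fixes an endpoint of $I$, then $f$ is turbulent.
\item If the periodic points of $f$ are dense, then there is a family of nonoverlapping closed intervals $J$ such that $f^2(J)=J$, each $f^2|_J$ is topologically mixing, and $f^2$ is the identity outside their union.
\end{enumerate}
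The infimum of $\htop$ over the topologically mixing maps is $\frac12\log2$.
\end{theorem}

A map in $C(I)$ has dense periodic points if and only if it is topologically conjugate to a map in $C_\lambda$ \cite[Remark 1.1]{BCOT1}.

Let $P\subset I$ be a finite set containing $0$ and $1$. The components of $I\setminus P$ are called \emph{pieces}, and $\mesh(P)$ is their largest length. For $g\in C_\lambda$ and a piece $L$, let $p_L^g$ be the density of the measure $g_*(\lambda|_L)$. Put
\[
d_P(f,g):=\sum_L\|p^f_L-p^g_L\|_{L^1},\qquad H_P(g):=-\sum_L\int p_L^g\log p_L^g\,d\lambda .
\]
The pseudometric $d_P$ does not decrease when $P$ is enlarged. It is lower semicontinuous with respect to uniform convergence, because $g_*(\lambda|_L)$ depends weakly continuously on $g$. The function $H_P$ is continuous with respect to $d_P$. It is the conditional entropy of the partition into pieces given $g^{-1}\mathcal B$, where $\mathcal B$ is the Borel $\sigma$-algebra. Hence, by \cite[Ch.~4]{Wa},
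\begin{equation}\label{e:HP}
H_P(g)\le h_\lambda(g).
\end{equation}

\begin{theorem}\label{t:met}
\begin{enumerate}[(i)]
\item Let $g\in PA_\lambda$ be monotone on each piece, and suppose that all slopes of some iterate exceed $1$ in absolute value. Then every $g$-invariant density has bounded variation \cite{LY}. The pieces form a one-sided generator, so Rokhlin's formula holds:
\[
h_\lambda(g)=H_P(g)=\int\log|g'|\,d\lambda .
\]
\item For a finite partition $\mathcal Q$ into intervals, $g\mapsto H(\bigvee_{i<n}g^{-i}\mathcal Q)$ is continuous on $C_\lambda$ \cite[Section 2]{BCOT2}. Hence $g\mapsto h_\lambda(g,\mathcal Q)$ is upper semicontinuous.
\end{enumerate}
\end{theorem}

\section{Auxiliary results}

\begin{lemma}\label{l:leo}
Let $f\in C_\lambda$ and suppose that $f^r$ maps each of three nonoverlapping closed intervals onto $I$. Then $f$ is leo. If $f\in PA_\lambda$, then $f$ is ergodic and all slopes of $f^r$ exceed $1$ in absolute value.
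\end{lemma}

\begin{proof}
Put $G:=f^r$. Let $J$ be a closed interval with $|G(J)|=|J|$. The open set $G^{-1}(\inter G(J))\setminus J$ is null, hence empty. So $J$ meets the interiors of all three intervals and contains the middle one, which gives $|J|=|G(J)|=1$.

For an arbitrary closed interval $J$ the lengths $|G^n(J)|$ are nondecreasing. Any limit $J^*$ of a subsequence of these intervals therefore satisfies $|G(J^*)|=|J^*|$. Thus the lengths tend to $1$, and some $G^n(J)$ contains the middle interval. This shows that $f$ is leo.

Let $f\in PA_\lambda$. The claim about slopes follows from \eqref{e:pres} for $G$. If $f^{-1}(A)=A$ and $\lambda(A)>0$, then $1_A$ has bounded variation by Theorem \ref{t:met}(i). So $A$ contains an interval up to a null set. Since $f$ is leo and maps null sets to null sets, $\lambda(A)=1$.
\end{proof}

Our piecewise affine maps will carry some extra data.

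\begin{definition}
A \emph{frame} $\F=(f,P,\pi,\sigma)$ consists of a finite set $P\supset\{0,1\}$ of \emph{nodes}, a map $f\in PA_\lambda$ which is affine on each piece, and functions $\pi\colon I\setminus P\to(0,1)$ and $\sigma\colon I\setminus P\to\{+1,-1\}$ which are constant on each piece, such that:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\pi|f'|<1$, and $\sum_{x\in f^{-1}(y)}\pi(x)<\frac12$ for almost every $y$;
\item $\sigma=+1$ on the first piece and $\sigma=-1$ on the last piece;
\item there is $r\ge1$ such that each $A\in\{[0,\frac13],[\frac13,\frac23],[\frac23,1]\}$ satisfies $f^r(A)=I$, and the endpoints of $A,f(A),\dots,f^r(A)$ are nodes.
\end{enumerate}
A map $g\in C_\lambda$ is \emph{subordinate} to $\F$ if $g=f$ on $P$ and $g(\overline L)=f(\overline L)$ for every piece $L$.
\end{definition}

One should think of $\pi$ as the weight which is reserved for a piece in all later steps. By (F1), more than half of the total weight remains free. We identify the sign $+1$ with ``right'' and $-1$ with ``left''.

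Every leo map in $PA_\lambda$ belongs to a frame, in which $\pi$ is a small constant. If $g$ is subordinate to $\F$, then $g^j(A)=f^j(A)$ in (F3), so Lemma \ref{l:leo} applies to $g$. Also $\|g-f\|_\infty\le\max_L|f(L)|$.

\begin{definition}
A frame $(g,P',\pi',\sigma')$ is a \emph{successor} of $\F=(f,P,\pi,\sigma)$ if $P\subset P'$, the map $g$ is subordinate to $\F$, and there is a finite family of nonoverlapping closed intervals $D$, called \emph{spikes}, with the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Each $D$ lies in a piece of $\F$. Its endpoints belong to $P'$, and $g$ has the same value at both of them.
\item Outside the spikes $\pi'=\pi$ and $\sigma'=\sigma$. On the spikes $\sigma'=-\sigma$.
\item For each $D$ there are $t_1,t_2\in P'$, lying on the side $\sigma(D)$ of $\inter D$ at distance at most $\mesh(P)$ from $D$, such that
\begin{align*}
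g(t_1)&\le\min g(D)+2\dist(t_1,D),\\
g(t_2)&\ge\max g(D)-2\dist(t_2,D).
\end{align*}
\end{enumerate}
A \emph{descendant} of $\F$ is obtained by passing to a successor finitely many times.
\end{definition}

In (S3) the points $t_i$ may be endpoints of $D$. Adding nodes to a frame produces a successor without spikes.

\begin{lemma}\label{l:limit}
Let $\F_j=(f_j,P_j,\pi_j,\sigma_j)$ be frames, each a successor of the previous one. Suppose that $\mesh(P_j)\to0$ and that $f_j\to g$ uniformly. Then $g$ is subordinate to every $\F_j$, and
\[
\liminf\left|\frac{g(t)-g(x)}{t-x}\right|<\infty
\]
as $t$ tends to any $x\in I$ from either side available in $I$.
\end{lemma}

\begin{proof}
The maps $f_i$ with $i\ge j$ are subordinate to $\F_j$, hence so is $g$. By symmetry it is enough to consider the right side of a point $x<1$. Let $L_j=(u_j,v_j)$ be the piece of $\F_j$ with $u_j\le x<v_j$. In the passage from $\F_j$ to $\F_{j+1}$, the piece $L_{j+1}\subset L_j$ either lies in a spike or misses all spikes.

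Suppose first that it misses all spikes for every $j\ge j_0$. Then $\pi_j(L_j)$ equals a constant $\pi_*$ for $j\ge j_0$. The interval $[v_{j+1},v_j]$ consists of whole spikes and of intervals on which $|f'_{j+1}|<1/\pi_*$. By (S1),
\[
|g(v_j)-g(v_{j+1})|=|f_{j+1}(v_j)-f_{j+1}(v_{j+1})|\le(v_j-v_{j+1})/\pi_*.
\]
Since $v_j\to x$, summation gives $|g(v_j)-g(x)|\le(v_j-x)/\pi_*$ for all $j\ge j_0$.

Suppose now that $L_{j+1}$ lies in a spike $D_j$ for infinitely many $j$. The sign $\sigma_j(L_j)$ changes exactly at these steps, so $\sigma_j(L_j)=+1$ at infinitely many of them. For such a $j$, the points given by (S3) satisfy $x<t_1,t_2\le x+2\mesh(P_j)$. We have $g(t_i)=f_{j+1}(t_i)$ and $g(x)\in g(D_j)=f_{j+1}(D_j)$. Hence $\frac{g(t)-g(x)}{t-x}$ is at most $2$ at $t_1$ and at least $-2$ at $t_2$. By continuity it takes a value in $[-2,2]$ at one of these points or between them.
\end{proof}

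We now describe how successors of $\F=(f,P,\pi,\sigma)$ are produced. A \emph{reweighting} of $\F$ is a subordinate map $\psi\in PA_\lambda$ which is monotone on each piece and satisfies $\pi|\psi'|<1$. It has the same laps as $f$, and $f$ itself is a reweighting.

A \emph{needle} is a pair $(u,J)$, where $J$ is a closed interval inside a piece and the \emph{base} $u$ is an endpoint of $J$. The needle \emph{points} from $u$ towards the other endpoint. It is \emph{admissible for} $\psi$ if one of the following holds:
\begin{enumerate}[label=(A\arabic*)]
\item it points in the direction $\sigma(u)$;
\item there is $t\in I$ with $0<\sigma(u)(t-u)<\mesh(P)$ such that $|\psi(t)-\psi(w)|<2|t-u|$ for all $w\in J$.
\end{enumerate}

Let $\NN$ be a finite family of needles, repetitions being allowed. Let $\nu(x)$ be the number of its intervals containing $x$, and let $0<\gamma<1/(2\max\nu)$. Consider a particle which starts at $0$ and \emph{advances} to $1$ with speed $1/(1-2\gamma\nu(x))$ at the position $x$. When its advance reaches the base of a needle, the particle makes one round trip through that needle with speed $1/\gamma$, and then it goes on. Needles with a common base are taken in any order. Let $\phi_\gamma(t)$ be the position at time $t$. We call the closed time intervals of the round trips \emph{spikes}, and denote their union by $S$.

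The particle spends the time $(1-2\gamma\nu)\,dx+2\gamma\nu\,dx=dx$ in an element $dx$, so $\phi_\gamma\in PA_\lambda$. This map is the identity outside the union of the needles, and it maps each component of that union onto itself. In particular, $S$ lies in the union of the needles. Adding up the times, we see that with $\omega:=2\gamma\sum_\NN|J|$,
\begin{equation}\label{e:omega}
\begin{gathered}
|\phi_\gamma(t)-t|\le\omega\ \text{ for }t\notin S,\\
\text{each spike lies within $\omega$ of the base of its needle.}
\end{gathered}
\end{equation}

The map $g:=\psi\circ\phi_\gamma$ is subordinate to $\F$. Since $\phi_\gamma$ preserves each $\lambda|_L$, we have $d_P(\psi,g)=0$. Rokhlin's formula gives
\begin{equation}\label{e:gain}
h_\lambda(g)-h_\lambda(\psi)=\int\Bigl(2\gamma\nu\log\frac1\gamma+(1-2\gamma\nu)\log\frac1{1-2\gamma\nu}\Bigr)d\lambda,
\end{equation}
which tends to $0$ with $\gamma$.

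\begin{lemma}\label{l:succ}
If all needles are admissible for $\psi$, then for all small $\gamma$ the map $g=\psi\circ\phi_\gamma$ belongs to a successor $(g,P',\pi',\sigma')$ of $\F$. If all needles satisfy \textup{(A1)}, then it suffices that
\[
\kappa':=\frac{\max\pi|\psi'|}{1-2\gamma\max\nu}<1,
\]
and we can arrange that $\pi'|g'|\le\kappa'$.
\end{lemma}

\begin{proof}
Define $\sigma'$ by (S2). Let $\pi'$ equal $\pi$ outside $S$ and a small constant on $S$. Outside $S$ we have $\pi'|g'|\le\kappa'$. For almost every $y$, a piece $L$ contains exactly one $g$-preimage of $y$ outside $S$ if $y\in f(L)$, and none otherwise. So (F1) and $\pi'|g'|\le\kappa'$ hold when the constant is small enough. Conditions (F2) and (F3) are inherited.

Let $D$ be the spike of $(u,J)$, so that $g(D)=\psi(J)$. In case (A1), take the endpoint of $D$ on the side $\sigma(u)$, and a time at which the advance reaches the other endpoint of $J$. The values of $g$ at these two points are the endpoints of $g(D)$, so in a suitable order they satisfy (S3). In case (A2), let $t_1=t_2$ be a time at which the advance reaches $t$. Then (S3) holds for small $\gamma$ by \eqref{e:omega}. Finally, let $P'$ consist of $P$, the break points of $g$, the endpoints of the spikes, and all the points $t_1,t_2$.
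\end{proof}

It remains to prepare the estimates of topological entropy. Let $g\in PA_\lambda$ be subordinate to $\F$. A \emph{$g$-itinerary} of length $n$ is a sequence of $n$ laps \emph{of $f$} whose interiors contain $x,g(x),\dots,g^{n-1}(x)$ for some $x$.

Suppose that $g=\psi\circ\phi_\gamma$. In each lap of $f$, almost every point has at most one $g$-preimage outside $S$ and at most $2\max\nu$ in $S$. Going backwards step by step, we obtain the following bound.
\begin{enumerate}[label=$(*)$]
\item Fix an itinerary of length $n$ and a set $W\subset\{0,\dots,n-1\}$. For almost every $y$, at most $(2\max\nu+1)^{\#W}$ points $x\in g^{-n}(y)$ have this itinerary and satisfy $\{i<n\colon g^i(x)\in S\}\subset W$.
\end{enumerate}

\begin{lemma}\label{l:count}
Let $\F$ be a frame with $\htop(f)<c<b<\infty$. After adding finitely many nodes to $\F$, there are constants $C\ge1$ and $n_1$ with the following properties.
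\begin{enumerate}[(i)]
\item Every subordinate $g\in PA_\lambda$ has at most $Ce^{cn}$ itineraries of length $n$, for every $n\ge0$.
\item Suppose that $g=\psi\circ\phi_\gamma$ and that, for some $n\ge n_1$, we have $\#(g^{-n}(y)\cap S)\le e^{cn}$ for almost every $y$. Then $\htop(g)<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $n_0$ such that $f^{n_0}$ has at most $e^{cn_0}$ laps. Then there are at most $e^{cn_0}$ $f$-itineraries of length $n_0$. Let $Q$ be the set of endpoints of the laps of $f$, put $Q_j:=\bigcup_{i=0}^jf^i(Q)$, and add $Q_{n_0}$ to the nodes.

A $g$-itinerary of length $n_0$ is realized on an open set, hence by a point $x$ with $g^j(x)\notin Q_{n_0}$ for $j\le n_0$. Let $E_j$ be the component of $I\setminus Q_j$ containing $g^j(x)$. For $j<n_0$, the interval $g(\overline{E_j})=f(\overline{E_j})$ contains $g^{j+1}(x)$ and has its endpoints in $Q_{j+1}$. So $f(E_j)\supset E_{j+1}$, and our itinerary is also an $f$-itinerary. Cutting longer itineraries into blocks of length $n_0$ proves (i).

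(ii) Fix $b'\in(c,b)$, put $\theta:=e^{c-b'}$, and choose $n_1$ with $C\theta^{n_1}/(1-\theta)\le\frac12$. For $m\ge n$, classify the points $x\in g^{-m}(y)$ by the first $l\le m-n$ such that $g^l(x)\in S$. Choose successively $g^{l+n}(x)$, $g^l(x)$ and $x$, using (i) and $(*)$ with $W=\emptyset$ for the last choice. This gives
\[
\Lambda_m(g)\le\sum_{l=0}^{m-n}\Lambda_{m-n-l}(g)\,e^{cn}\,Ce^{cl}+\Lambda_n(g)\,Ce^{c(m-n)},
\]
where the last term counts the points for which there is no such $l$. Hence $u_m:=e^{-b'm}\Lambda_m(g)$ satisfies $u_m\le\frac12\max_{i<m}u_i+C\Lambda_n(g)$. So $(u_m)$ is bounded, and $\htop(g)\le b'$ by \eqref{e:Lambda}.
\end{proof}

\section{Steep chords cost arbitrarily little entropy}\label{s:morse}

Let $\F=(f,P,\pi,\sigma)$ be a frame. We say that a reweighting $\psi$ is \emph{flat at} $z$ if on each side of $z$ available in $I$ there is $t$ with
\[
0<|t-z|<\mesh(P)\quad\text{and}\quad|\psi(t)-\psi(z)|<2|t-z|.
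\]
Near such a point we will be free to use needles of either direction.

\begin{lemma}\label{l:flat}
Let $\psi$ be a reweighting, let $Z,Y\subset I$ be finite, and let $\eps>0$. There is a reweighting $\tilde\psi$ which is flat at all points of $Z$, satisfies $\tilde\psi^{-1}(y)=\psi^{-1}(y)$ for $y\in Y$, and has $\|\psi-\tilde\psi\|_\infty+d_P(\psi,\tilde\psi)<\eps$.
\end{lemma}

\begin{proof}
The inequality in the definition of flatness survives small uniform perturbations. So it suffices to treat one point $z$ and one side.

Let $U_1$ be a short open interval adjacent to $z$ on that side, and put $E:=\psi(U_1)$. If $U_1$ is short enough, then $E\cap Y=\emptyset$ and $\psi^{-1}(E)$ is a disjoint union of intervals $U_1,\dots,U_s$, each lying in a piece and mapped affinely onto $E$. The weights $p_i:=|U_i|/|E|$ form a probability vector $p$ with $p_i>\pi(U_i)$.

By (F1) we have $\sum_i\pi(U_i)<\frac12$. Hence there is a probability vector $p^*$ with $p^*_i>\pi(U_i)$ for all $i$ and $p_1^*>\frac12$. For small $\theta>0$, the probability vector $p^{**}:=(p-\theta p^*)/(1-\theta)$ also satisfies $p^{**}_i>\pi(U_i)$.

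Split $E$ into an interval of length $\theta|E|$ adjacent to $\psi(z)$, and the rest. Replace $\psi|_{U_i}$ by the monotone map with the same endpoint values which has weight $p_i^*$ over the first part and weight $p_i^{**}$ over the second. This is possible because $\theta p_i^*+(1-\theta)p_i^{**}=p_i$. By \eqref{e:pres}, the resulting map $\tilde\psi$ is a reweighting. On the given side of $z$ its slope has absolute value $1/p_1^*<2$. Finally, $\|\psi-\tilde\psi\|_\infty\le|E|$ and $d_P(\psi,\tilde\psi)\le2|E|$.
\end{proof}

\begin{proposition}\label{p:morse}
For every $k\ge1$ and $\eps>0$, the frame $\F$ has a descendant whose map $g$ belongs to $M_k$ and satisfies
\[
\htop(g)<\htop(f)+\eps,\qquad|h_\lambda(g)-h_\lambda(f)|<\eps,\qquad d_P(f,g)<\eps .
\]
\end{proposition}

\begin{proof}
Put $c:=\htop(f)+\eps/2$ and add nodes so that Lemma \ref{l:count}(i) holds. We still write $P$ for the set of nodes. Let $r$ be as in (F3), put $m:=37k$, and fix $n\ge2r$ with
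\begin{equation}\label{e:n}
\frac{\log C}n+\frac{2r}n\log(enm)<\frac\eps2 .
\end{equation}

\smallskip
\noindent\textbf{I. What we construct.}
A needle $(u,J)$ \emph{serves $x$ from the right} if $0<u-x<|J|/(2k)$, and \emph{from the left} if $0<x-u<|J|/(2k)$. A point $x$ is \emph{served} if it is served from the right whenever $x\le1-\frac1k$, and from the left whenever $x\ge\frac1k$.

For a reweighting $\psi$ and a family $\NN$, a \emph{$(\psi,\NN)$-path} is a finite sequence $(x_i)$ in which, at every step, either $x_{i+1}=\psi(x_i)$, or $x_{i+1}\in\psi(J)$ for some needle $(x_i,J)\in\NN$. A \emph{visit} is an index $i$ such that $x_i$ is a base. We call $\NN$ \emph{sparse for} $\psi$ if no path with at most $n$ terms has more than $r$ visits.

We will find a number $q$, a reweighting $\psi$, and families $\NN_1,\dots,\NN_q$ with sets of bases $B_1,\dots,B_q$, having the following properties. Here $\NN:=\bigcup_j\NN_j$ and $N:=qn$.
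\begin{enumerate}[(a)]
\item Every point is served by $\NN$, and $2\max\nu+1\le m$.
\item Each $\NN_j$ is sparse for $\psi$, and its needles are admissible for $\psi$.
\item If $(u,J)\in\NN_j$ and $0\le i\le N$, then $\psi^i(J)$ misses $B_1\cup\dots\cup B_{j-1}$.
\end{enumerate}
For fixed needles, (a) does not involve $\psi$, while (b) and (c) survive small uniform perturbations of $\psi$. For sparseness this holds because a limit of $(\psi^{(l)},\NN_j)$-paths with $\psi^{(l)}\to\psi$ is a $(\psi,\NN_j)$-path, and visits persist in the limit.

The family $\NN_j$ will be built together with a reweighting $\psi_j$, starting from $\psi_0:=f$, and we will take $\psi:=\psi_q$. We always choose $\psi_j$ so close to $\psi_{j-1}$ that the open conditions already obtained remain true. We also make the numbers $d_P(\psi_{j-1},\psi_j)$ so small that in the end
\begin{equation}\label{e:small}
d_P(f,\psi)<\eps,\qquad|h_\lambda(\psi)-h_\lambda(f)|=|H_P(\psi)-H_P(f)|<\eps/2 .
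\end{equation}

The \emph{outward needles of size $\eta$ at $z$} have bases $z+\eta$ and $z-\eta$, have length $4k\eta$, and point away from $z$. At $z\in\{0,1\}$ we take only the one inside $I$. For small $\eta$ they lie inside pieces and serve all $x$ with $|x-z|<\eta$. If a reweighting is flat at $z$, then they are also admissible for it when $\eta$ is small. Indeed, if one of them fails (A1), then $z\notin\{0,1\}$ by (F2), and flatness on the opposite side of $z$ gives (A2).

\smallskip
\noindent\textbf{II. The first family.}
Let $Z_1$ be the set of periodic points of $f$ of period at most $n$. It is finite, because $f$ is piecewise affine and leo. Lemma \ref{l:flat} with $Z=Y=Z_1$ gives a reweighting $\psi_1$ which is flat at the points of $Z_1$ and equals $f$ there.

If $\psi_1$ is close enough to $f$, then it has no other point of period at most $n$. Otherwise there would be such reweightings $\psi^{(l)}\to f$, a number $i\le n$, and fixed points $z_l\notin Z_1$ of $(\psi^{(l)})^i$ converging to some $z$. Then $f^i(z)=z$, so $z\in Z_1$ and $z$ is fixed by $(\psi^{(l)})^i$ as well. The interval between $z$ and $z_l$ and its first $i$ images under $\psi^{(l)}$ shrink to points as $l\to\infty$. By induction on $j\le i$, for large $l$ the $j$th image has the endpoint $f^j(z)$ and no node in its interior. Hence $(\psi^{(l)})^i$ maps the interval monotonically onto itself. This is impossible, since $\psi^{(l)}$ is leo.

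Let $\NN_1$ consist of the outward needles of a small size $\eta_1$ at the points of $Z_1$. They are pairwise disjoint and admissible. To see that $\NN_1$ is sparse, put $\Delta(x):=\dist(x,Z_1)$. Consider a path with at most $n$ terms which starts at a base. It stays within distance $O(\eta_1)$ of the invariant set $Z_1$, and $\psi_1$ is affine on one-sided neighborhoods of the points of $Z_1$. Since the needles point outward, for small $\eta_1$ we get
\[
\Delta(x_{i+1})\ge|\psi_1'(x_i)|\,\Delta(x_i)\ge\Delta(x_i),
\]
and the first inequality is strict unless $x_{i+1}=\psi_1(x_i)$. As $|(\psi_1^r)'|>1$, it follows that $\Delta(x_i)>\eta_1$ for $i\ge r$. All bases have $\Delta=\eta_1$, so the path has at most $r$ visits.

\smallskip
\noindent\textbf{III. The remaining families.}
The points outside the compact set $K:=\{\Delta\ge\eta_1\}$ are already served, and $K$ contains no periodic point of $\psi_1$ of period at most $n$. Cut $I$ into closed intervals of a small common length $\theta$, and let $K_2,\dots,K_q$ be their nonempty intersections with $K$. Let $V_j$ be the closed $\theta/3$-neighborhood of $K_j$ in $I$. No point lies in three of the sets $V_j$. If $\theta$ is small, then
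\begin{equation}\label{e:noreturn}
\psi_1^i(V_j)\cap V_j=\emptyset\qquad(1\le i\le n,\ \ 2\le j\le q).
\end{equation}
We keep this open condition for all later reweightings. It implies that every family of needles contained in $V_j$ is sparse. Note that $q$, and therefore $N$, is now fixed.

Suppose that $\psi_{j-1}$ and $\NN_1,\dots,\NN_{j-1}$ have been constructed. Consider the finite sets
\[
X:=P\cup\bigcup_{i=0}^N\psi_{j-1}^{-i}(B_1\cup\dots\cup B_{j-1}),\qquad Z_j:=X\cap K_j .
\]
Obtain $\psi_j$ from Lemma \ref{l:flat} with $Z=Z_j$ and $Y=X$. The preimages in the definition of $X$ are then the same for $\psi_j$ as for $\psi_{j-1}$. So every needle that misses $X$ satisfies (c).

The family $\NN_j$ has two parts. First take the outward needles of a size $\eta_j$ at the points of $Z_j$, with $\eta_j$ so small that they are admissible, pairwise disjoint and contained in $V_j\setminus X$. Next, let $K_j'$ be $K_j$ with the open $\eta_j$-neighborhood of $Z_j$ removed. It is compact and disjoint from $X$. For a small $\zeta>0$ and each $u\in\zeta\mathbb Z$ with $\dist(u,K_j')\le\zeta$, take the needle of length $4k\zeta$ with base $u$ which points in the direction $\sigma(u)$. If $\zeta$ is small, these needles also lie in $V_j\setminus X$. They satisfy (A1) and serve all points of $K_j'$.

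Thus $\NN_j$ serves $K_j$ and satisfies (b) and (c). A point lies in at most $4k+2$ needles of one family, and in needles of at most three families. So $2\max\nu+1\le24k+13\le m$, which completes the proof of (a).

\smallskip
\noindent\textbf{IV. The estimates.}
Consider a $(\psi,\NN)$-path with $N$ terms. By (c), the sets $B_j$ are pairwise disjoint. Let $i<i'$ be consecutive visits with $x_i\in B_j$. Then $x_{i'}\in\psi^{i'-i}(J)$ for some $(x_i,J)\in\NN_j$, so by (c) we have $x_{i'}\in B_{j'}$ with $j'\ge j$. The families are therefore visited in nondecreasing order.

The part of the path from the first to the last visit to $B_j$ is thus a $(\psi,\NN_j)$-path. Let $l_j$ be its number of terms, so that $\sum_jl_j\le N$. By (b), the total number of visits is at most
\[
\sum_{j=1}^qr\lceil l_j/n\rceil\le r(N/n+q)=2rq .
\]

Now put $g:=\psi\circ\phi_\gamma$. For small $\gamma$, no orbit segment of $g$ with $N$ terms has more than $2rq$ terms in $S$. Otherwise we could take a convergent sequence of such segments with $\gamma\to0$ in which, for each $i$, the $i$th term is either always outside $S$ or always in the spike of the same needle. By \eqref{e:omega}, the limit would be a $(\psi,\NN)$-path with more than $2rq$ visits. Lemma \ref{l:count}(i) and $(*)$ now give
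\[
\Lambda_N(g)\le Ce^{cN}\binom N{2rq}m^{2rq}\le Ce^{cN}(enm)^{2rq}.
\]
By \eqref{e:Lambda} and \eqref{e:n}, $\htop(g)<c+\eps/2=\htop(f)+\eps$.

By (a) and compactness there is $\beta>0$ such that every $x\le1-\frac1k$ has a needle with $\beta<u-x<|J|/(2k)-\beta$. If $\omega<\beta$, then the spike $D$ of this needle lies in $(x,x+|J|/(2k))$. Since $|g(D)|=|\psi(J)|\ge|J|$, some $t\in D$ satisfies
\[
|g(t)-g(x)|\ge|J|/2>k(t-x).
\]
The left side is symmetric, so $g\in M_k$. For small $\gamma$, the remaining assertions follow from Lemma \ref{l:succ}, \eqref{e:gain} and \eqref{e:small}.
\end{proof}

\section{The two entropies can be raised separately}\label{s:raise}

In this section $\F=(f,P,\pi,\sigma)$ is a frame with $\htop(f)<b<\infty$. We use no reweighting other than the map of the current frame, so all the maps $g$ constructed here satisfy $d_P(f,g)=0$.

\begin{proposition}\label{p:top}
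For every $\eps>0$, the frame $\F$ has a descendant whose map $g$ satisfies $b-\eps<\htop(g)<b$ and $h_\lambda(g)<h_\lambda(f)+\eps$.
\end{proposition}

\begin{proof}
Choose $c$ with $\max\{\htop(f),b-\eps\}<c<b$, and add nodes as in Lemma \ref{l:count}. The map $f$ has infinitely many periodic orbits, but only finitely many of each period. So there is a periodic point $z$ whose orbit misses the nodes and whose period $p$ is so large that
\[
e^{(b-\eps)p}<2s<2s+1\le e^{cp}
\]
for some integer $s\ge1$. Fix a multiple $n\ge n_1$ of $p$.

Let $J$ be a closed interval centered at $z$. If it is short enough, then for $0\le i\le n$ the interval $f^i(J)$ contains no node, contains $J$ when $p$ divides $i$, and misses $J$ otherwise. Take $s$ copies of the needle with interval $J$ that satisfies (A1), and put $g:=f\circ\phi_\gamma$. For small $\gamma$ this map belongs to a successor, and $h_\lambda(g)<h_\lambda(f)+\eps$ by \eqref{e:gain}.

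For $i\le n$ the map $\phi_\gamma$ sends $f^i(J)$ onto itself, so $g^i(J)=f^i(J)$. Hence all points of $S\subset J$ have the same itinerary of length $n$, and before time $n$ they can be in $S$ only at multiples of $p$. By $(*)$,
\[
\#(g^{-n}(y)\cap S)\le(2s+1)^{n/p}\le e^{cn}
\]
for almost every $y$. Lemma \ref{l:count}(ii) gives $\htop(g)<b$. On the other hand, the image under $g^p$ of each of the $2s$ halves of the spikes contains $J$. So $\htop(g)\ge\frac1p\log 2s>b-\eps$ by Theorem \ref{t:ent}(ii).
\end{proof}

\begin{proposition}\label{p:met}
Let $h_\lambda(f)<a\le b$. For every $\eps>0$, the frame $\F$ has a descendant whose map $g$ satisfies $a-\eps\le h_\lambda(g)<a$ and $\htop(g)<b$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$ with $\delta\log3<\eps$ and put $V:=[0,\delta]$. For any frame write $\kappa:=\max\pi|f'|$.

\begin{claim*}
Let $0<\gamma<\frac13$. Suppose that a frame with map $f$ satisfies $h_\lambda(f)<a-\eps$, $\htop(f)<b$ and $\kappa<1-2\gamma$. Then it has a descendant in which $\kappa$ has grown by a factor of at most $1/(1-2\gamma)$, and whose map $g$ satisfies $\htop(g)<b$ and
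\[
\delta\gamma\log(1/\gamma)\le h_\lambda(g)-h_\lambda(f)\le\delta\log3 .
\]
\end{claim*}

To prove the claim, choose $c$ with
\[
\max\{\htop(f),\ h_\lambda(f)+\delta\log3\}<c<b.
\]
Add $\delta$ to the nodes, and then add nodes as in Lemma \ref{l:count}. Given $n$, call the components $Z$ of $I\setminus\bigcup_{i<n}f^{-i}(P)$ \emph{cylinders}. The map $f^n$ is affine on $Z$; let $s_Z$ be the absolute value of its slope. For $i<n$, the open interval $f^i(Z)$ either lies in $V$ or misses it. Put $W_Z:=\{i<n\colon f^i(Z)\subset V\}$, and call $Z$ \emph{good} if $Z\subset V$ and
\[
3^{\#W_Z}s_Z\le e^{cn}.
\]
The map $f$ is ergodic, and the integral of $\log|f'|+1_V\log3$ is less than $c$. By the ergodic theorem we can fix $n\ge n_1$ for which the good cylinders have total length greater than $\delta/2$.

Choose a compact interval in each good cylinder so that their union $U$ has $\lambda(U)>\delta/2$. Take pairwise disjoint needles in $U$ which satisfy (A1) and have total length at least $\delta/2$. Put $g:=f\circ\phi_\gamma$. Lemma \ref{l:succ} provides a successor with the required bound on $\kappa$, and \eqref{e:gain} gives both bounds on $h_\lambda(g)$.

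The map $\phi_\gamma$ moves points by at most the length of the longest needle. So if the needles are short enough, then $g^i(U\cap Z)\subset f^i(Z)$ for all good $Z$ and all $i\le n$. Since $S\subset U\subset V$, we obtain from $(*)$ and \eqref{e:pres} that for almost every $y$,
\[
\#(g^{-n}(y)\cap S)\le\sum_{\substack{Z\text{ good}\\ y\in f^n(Z)}}3^{\#W_Z}\le e^{cn}\sum_{Z\colon y\in f^n(Z)}\frac1{s_Z}=e^{cn}.
\]
Thus $\htop(g)<b$ by Lemma \ref{l:count}(ii), and the claim is proved.

Put $l:=\lceil a/(\delta\gamma\log(1/\gamma))\rceil$. Since $l\gamma\to0$ as $\gamma\to0$, we can fix $\gamma$ such that the original frame has $\kappa<(1-2\gamma)^l$. Apply the claim repeatedly, as long as $h_\lambda<a-\eps$. The condition on $\kappa$ permits $l$ applications. Each application leaves $h_\lambda$ below $a$, whereas $l$ of them would raise it by at least $a$. So the process stops earlier, with $a-\eps\le h_\lambda<a$.
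\end{proof}

\section{Besicovitch functions in \texorpdfstring{$C_\lambda$}{C} realize all admissible entropies}\label{s:main}

\begin{proposition}\label{p:constr}
Let $0<a\le b\le\infty$, and let $\F$ be a frame whose map $f$ satisfies $h_\lambda(f)<a$ and $\htop(f)<b$. Then there is an ergodic leo Besicovitch--Morse function $g$ subordinate to $\F$ with $h_\lambda(g)=a$ and $\htop(g)=b$, whose graph has lower box dimension $1$.
\end{proposition}

\begin{proof}
Put $a_k:=\min\{a,\htop(f)+k\}$ and $b_k:=\min\{b,\htop(f)+k\}$. Let $\mathcal Q_k$ be the partition of $I$ into $2^k$ equal intervals, and let $(\xi_j)$ be a dense sequence in the space of continuous real functions on $I$.

If the map of a frame lies in an open subset of $C_\lambda$, then by adding nodes we can ensure that all subordinate maps lie in that subset. We call this \emph{freezing} the open condition.

Stage $k\ge1$ of the construction starts with a frame having $h_\lambda<a_k$ and $\htop<b_k$. It consists of the following steps, each performed so that these two inequalities remain true.
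\begin{enumerate}[(1)]
\item Apply Proposition \ref{p:morse} with a small $\eps=\eps_k$, and freeze membership in $M_k$.
\item Apply Proposition \ref{p:top} to get $\htop>b_k-\frac1k$. This condition is open by Theorem \ref{t:ent}(i), and we freeze it.
\item Apply Proposition \ref{p:met} to get a map $g_k$ with $h_\lambda(g_k)\ge a_k-\frac1k$.
\item Freeze the following open conditions on a map $g$:
\begin{itemize}
\item $h_\lambda(g,\mathcal Q_k)<a$;
\item $\|\frac1n\sum_{i<n}\xi_j\circ g^i-\int\xi_j\,d\lambda\|_{L^1}<\frac1k$ for some $n$ and all $j\le k$;
\item for some $s<\frac1k$, the graph of $g$ is covered by fewer than $s^{-1-1/k}$ open squares of side $s$.
\end{itemize}
The map $g_k$ satisfies them, since it is ergodic and piecewise affine with $h_\lambda(g_k)<a$. The first one is open by Theorem \ref{t:met}(ii).
\item Add nodes so that $|g_k(L)|<\frac1k$ for every piece $L$. Let $P_k$ be the resulting set of nodes.
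\end{enumerate}
At the end of stage $k$, choose $\delta_k>0$ such that $d_{P_k}(g_k,g)\le\delta_k$ implies $H_{P_k}(g)>H_{P_k}(g_k)-\frac1k$. At every later stage $l$ we require $\eps_l\le2^{-l}\delta_k$.

By (5), the maps of all the frames in this construction converge uniformly to some $g\in C_\lambda$, and the meshes tend to $0$. By Lemma \ref{l:limit}, $g$ is subordinate to all these frames. So it is leo and satisfies all the frozen conditions. In particular $g\in\bigcap_kM_k$. Together with Lemma \ref{l:limit}, this shows that $g$ is a Besicovitch--Morse function.

Step (2) gives $\htop(g)\ge b$, and lower semicontinuity gives $\htop(g)\le b$. Step (4) shows that $g$ is ergodic, that its graph has lower box dimension $1$, and that $h_\lambda(g)=\lim_kh_\lambda(g,\mathcal Q_k)\le a$.

Finally, $d_{P_k}(g_k,g_l)\le\sum_{i>k}\eps_i\le\delta_k$ for $l>k$. By lower semicontinuity, $d_{P_k}(g_k,g)\le\delta_k$. Now \eqref{e:HP} and Rokhlin's formula yield
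\[
h_\lambda(g)\ge H_{P_k}(g)>h_\lambda(g_k)-\tfrac1k\ge a_k-\tfrac2k
\]
for every $k$. Thus $h_\lambda(g)=a$.
\end{proof}

The next lemma supplies the initial frame.

\begin{lemma}\label{l:start}
Let $f\in C_\lambda$ be topologically mixing and let $a>0$. Every neighborhood of $f$ contains a leo map $f_0\in PA_\lambda$ with $\htop(f_0)<\htop(f)$ and $h_\lambda(f_0)<a$.
\end{lemma}

\begin{proof}
We first find a well distributed periodic orbit, by Sigmund's argument \cite{Si}. Approximate $\lambda$ weakly by an average of $s$ ergodic measures, not necessarily distinct, and choose a generic point for each of them. For a large prime $p$, Theorem \ref{t:top}(ii) gives a fixed point of $f^p$ which follows each of these points for $\lfloor p/s\rfloor-N$ steps. In this way we obtain periodic orbits $O=\{o_1<\dots<o_p\}$ with $p$ an arbitrarily large prime and $\max_i|o_i-\frac ip|$ arbitrarily small. For large $p$ we have $O\subset(0,1)$. Write $f(o_i)=o_{\tau(i)}$ and $A_i:=[o_i,o_{i+1}]$. Put $T_{ij}:=1$ if $A_j$ lies between $f(o_i)$ and $f(o_{i+1})$, and $T_{ij}:=0$ otherwise.

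The matrix $T$ is primitive. Indeed, consider the union of the intervals that can be reached from a given one in the graph of $T$. It is invariant under the piecewise affine interpolation of $f|_O$, so it contains $O$ and its components are permuted cyclically. They all contain the same number of points of $O$, and this number is at least two. Since $p$ is prime, there is only one component, so $T$ is irreducible. Also $T_{ii}=1$ for an index $i$ with $\tau(i)>i$ and $\tau(i+1)<i+1$.

Next we show that $\log\rho(T)<\htop(f)$. Choose a closed interval $A_0\subset(0,o_1)$. For $i,j\ge1$, the interval $A_i$ contains $(T^n)_{ij}$ nonoverlapping intervals mapped by $f^n$ onto $A_j$. By Theorem \ref{t:top}(i), for large $n$ the image under $f^n$ of each of $A_0,\dots,A_{p-1}$ contains all of them. So Theorem \ref{t:ent}(ii) applies to the matrix $T^n$ bordered by a row and a column of ones. By the Perron--Frobenius theorem, its spectral radius exceeds $\rho(T)^n$.

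We now choose new lengths for the intervals. To a pair $(o,A_i)$, where $o$ is an endpoint of $A_i$, assign the unique pair $(f(o),A_j)$ such that $f(o)$ is an endpoint of $A_j$ and $T_{ij}=1$. A cycle of this assignment is a closed walk in the graph of $T$ which uses all points of $O$ equally often. Form the convex combination of its edge frequencies, with coefficient $1-\frac1p$, and the edge frequencies of a closed walk through all edges. We get numbers $w_{ij}$ with sum $1$, positive exactly when $T_{ij}=1$, such that
\[
m_i:=\sum_jw_{ij}=\sum_jw_{ji},
\]
and the points $o_i':=\sum_{l<i}m_l$ satisfy $|o_i'-\frac ip|\le\frac2p$. The intervals $A_i':=[o_i',o_{i+1}']$ cover $I$.

Fix $\theta\in(0,1)$. Split each $A_j'$ into intervals $E_{lj}$ of lengths $w_{lj}$, one for each $l$ with $T_{lj}=1$. Let $f_0$ run monotonically from $o'_{\tau(i)}$ to $o'_{\tau(i+1)}$ on $A_i'$, having over $E_{lj}$ the constant weight
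\[
(1-\theta)\delta_{il}+\theta\,w_{ij}/m_j\qquad(T_{ij}=1),
\]
where $\delta_{il}$ is the Kronecker symbol. Crossing $A_j'$ then takes the length $w_{ij}$, so this definition is consistent with $|A'_i|=m_i$. The weights over $E_{lj}$ add up to $1$, so $f_0\in PA_\lambda$.

Since $T$ is primitive, $f_0$ is leo by Lemma \ref{l:leo}. Theorem \ref{t:ent}(iii) gives $\htop(f_0)=\log\rho(T)<\htop(f)$. As $\theta\to0$ all weights tend to $0$ or $1$, so $h_\lambda(f_0)\to0$ by Rokhlin's formula. Finally, all the numbers $|o_i-o_i'|$ and $|A_i|$ are small. By the uniform continuity of $f$, the map $f_0$ is as close to $f$ as we wish, independently of $\theta$.
\end{proof}

\begin{theorem}\label{t:main}
Let $f\in C_\lambda$ be topologically mixing and let $0<a\le b\le\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\htop(f)\le b$.
\item Every neighborhood of $f$ in $C_\lambda$ contains an ergodic leo Besicovitch--Morse function $g$ with $h_\lambda(g)=a$ and $\htop(g)=b$.
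\end{enumerate}
\end{theorem}

\begin{proof}
Lower semicontinuity of $\htop$ shows that (ii) implies (i). Assume (i) and fix an open neighborhood of $f$. Take $f_0$ from Lemma \ref{l:start}. Include it in a frame with so many nodes that all subordinate maps lie in the neighborhood, and apply Proposition \ref{p:constr}.
\end{proof}

\begin{theorem}\label{t:range}
For $a,b\in[0,\infty]$ the following are equivalent.
\begin{enumerate}[(i)]
\item Some Besicovitch function $g\in C_\lambda$ has $h_\lambda(g)=a$ and $\htop(g)=b$.
\item Some ergodic leo Besicovitch--Morse function $g\in C_\lambda$ has $h_\lambda(g)=a$ and $\htop(g)=b$.
\item $0<a\le b$ and $b>\frac12\log2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (iii). By Theorem \ref{t:top} there is a topologically mixing map with entropy less than $b$. Its periodic points are dense, so it is conjugate to a map in $C_\lambda$. Theorem \ref{t:main} now gives (ii), and (ii) implies (i).

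Assume (i). Then $a>0$ by \cite[Corollary 5.3]{BCOT}, and $a\le b$ by the variational principle. The inequality $b\ge\frac12\log2$ is well known, and we show that it is strict.

Put $G:=g^2$. This map is nowhere monotone, because $g$ is. By Theorem \ref{t:top}(iv), $G$ is topologically mixing on some invariant interval $J$ from the family described there. If $J=I$, then $g$ is transitive. Otherwise $J$ has an endpoint in $(0,1)$, and $G$ fixes it, since $G$ maps both $J$ and the closed part of $I$ beyond this endpoint into themselves. In both cases $G|_J$ is turbulent by Theorem \ref{t:top}(iii). So there are nonoverlapping closed intervals $A,B\subset K\subset J$ with $G(A)=G(B)=K$.

Let $s_n$ be the number of minimal closed subintervals of $K$ that $G^n$ maps onto $K$. They are nonoverlapping, and $2^n\le s_n<\infty$. For $n=2$ one of them lies in the interior of $J$. By Theorem \ref{t:top}(i), every subinterval of $K$ therefore has an image containing $K$.

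Since $G$ is not monotone on $A$, some closed interval $E\subset K$ is the image of two nonoverlapping subintervals of $A$. Choose $n$ with $G^n(E)\supset K$. Then $E$ contains one of the $s_n$ minimal intervals. That one is the image of three nonoverlapping subintervals of $K$, and each of the others is the image of at least two. Hence $s_{n+1}\ge2s_n+1>2^{n+1}$, and Theorem \ref{t:ent}(ii) gives $2b=\htop(G)>\log2$.
\end{proof}

\begin{corollary}\label{c:dense}
Besicovitch--Morse functions of finite topological entropy are dense in $C_\lambda$. None of them has the iterated crookedness property.
\end{corollary}

\begin{proof}
The leo maps in $PA_\lambda$ are dense in $C_\lambda$ \cite[Proposition 12]{BT} and have finite topological entropy, so Theorem \ref{t:main} gives the first assertion. The iterated crookedness property forces $\htop\in\{0,\infty\}$ by \cite{Mou} (see \cite[Section 6]{BCOT}), which gives the second.
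\end{proof}

\begin{proposition}\label{p:dim}
There are Besicovitch--Morse functions in $C_\lambda$ whose graphs have Hausdorff and lower box dimension $1$, and others whose graphs have Hausdorff dimension arbitrarily close to $2$.
\end{proposition}

\begin{proof}
For odd $m\ge5$, let $Z_m\in PA_\lambda$ fix $0$ and $1$ and have $m$ laps of slope $\pm m$. Proposition \ref{p:constr}, applied to a frame of $Z_5$ with $a=b=\infty$, gives a Besicovitch--Morse function $\Phi\in C_\lambda$ which fixes $0$ and $1$ and whose graph has lower box dimension $1$. This proves the first assertion.

For $\Theta\in C_\lambda$ fixing $0$ and $1$, define $\Theta^*$ as follows. It maps the first and the last lap of $Z_m$ onto themselves by rescaled copies of $\Phi$, and each half of every other lap onto itself by a rescaled copy of $\Theta$. The operator $\Theta\mapsto Z_m\circ\Theta^*$ halves uniform distances, so it has a fixed point $\Psi\in C_\lambda$. At level $k$, the graph of $\Psi$ contains $(2m-4)^k$ affine copies of itself. They lie in rectangles of width $(2m)^{-k}$ and height $2^{-k}$ with nonoverlapping horizontal projections.

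Fix $x<1$. Either the graph immediately to the right of $x$ belongs to a copy of the graph of $\Phi$, or for every $k$ it lies in a rectangle of level $k$. In the second case, the last copy of the graph of $\Phi$ in that rectangle lies to the right of $x$ and spans its full height. It provides a difference quotient equal to $0$, and another of absolute value at least $m^k/2$. The left side is symmetric, so $\Psi$ is Besicovitch--Morse.

Give equal mass to all rectangles of the same level. This defines a probability measure on the graph, and within each rectangle the height is uniformly distributed. So a square of side $s=(2m)^{-k}$ has mass at most $3(2m-4)^{-k}2^ks=3s(m-2)^{-k}$. By the mass distribution principle, the graph has Hausdorff dimension at least $1+\log(m-2)/\log(2m)$, which tends to $2$ as $m\to\infty$.
\end{proof}

\section{Open problems}

We have no upper bound on the entropy of the functions $\Psi$ above, while the functions of finite entropy constructed here have graphs of Hausdorff dimension $1$.

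\begin{question}
Which Hausdorff dimensions occur for graphs of Besicovitch functions in $C_\lambda$ with finite topological entropy?
\end{question}

The width of the spikes in Proposition \ref{p:morse} comes from a compactness argument, so we have no control of the modulus of continuity.

\begin{question}
Can the functions in Theorem \ref{t:main} be chosen H\"older continuous with every exponent less than $1$?
\end{question}

Theorem \ref{t:range} describes the values of one invariant of topological conjugacy. It would be interesting to describe the conjugacy classes themselves.

\begin{question}
Which interval maps are topologically conjugate to a Besicovitch function in $C_\lambda$?
\end{question}

\end{document}
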